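# Sharp smoothing of the Picard series for hyperbolic systems with crossing characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garetto, Jäh and Ruzhansky represent solutions of triangular hyperbolic systems by finitely many integrated Fourier integral operators, up to a smoothing remainder. We replace their finite-contact hypothesis by Hörmander's bracket condition, which is also necessary for the Picard series to be smoothing. We determine the optimal rate of smoothing, which is given by a Newton polygon of Poisson brackets. For contact of order $M$, the $l$-th term gains $l/(M+1)-\varepsilon$ derivatives, against the previous gain of about $l/(6M+2)$. We also weaken the Levi condition. The key estimate gives, in addition, the Newton polygon bound for oscillatory integral operators of corank one in every dimension, up to an $\varepsilon$.

## 1. Results

### 1.1. What was known

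Garetto, Jäh and Ruzhansky [GJR] study the $m\times m$ system $D_tu=(A+B)u+f$, $u(0)=u_0$, on $[0,T]\times\mathbb R^n$. Here $A=(a_{jk}(x,D_x))$ is upper triangular of order one, with real diagonal symbols $\lambda_j$. The matrix $B=(b_{jk}(t,x,D_x))$ has order zero and is continuous in $t$. They assume:

* **(H1)** $b_{jk}$ has order $k-j$ for $j>k$.
* **(H2)** Wherever two non-identical roots meet, $H_{\lambda_j}^N\lambda_k\ne0$ for some $N\le M$, where $H_pq=\{p,q\}$.

Their main theorem writes $u$ as a finite sum of integrated Fourier integral operators applied to the data. The remainder gains any prescribed number of derivatives in the scale $\bigoplus_jH^{s+j-1}$.

The proof rests on the smoothing of the Picard series, due to Rozenblum [R] for $M=1$ and to Kamotski and Ruzhansky [KR] in general. By [KR, Theorem 2.1], for large $l$ the $l$-th term gains $N(l)\sim l/(6M+2)$ derivatives. Ruzhansky and Sabitbek [RS] recently extended both the smoothing statement $N(l)\to\infty$ and the representation theorem to time-dependent roots, under the time-dependent form of (H2).

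### 1.2. The exponent of a pair of roots

Let $S^\mu=S^\mu_{1,0}$, with bounds uniform in $x$. Write $CS^\mu$ and $C^{1/2}S^\mu$ for continuous and $\frac12$-Hölder maps $[0,T]\to S^\mu$. From now on the roots $\lambda_j\in C^\infty([0,T];S^1)$ are real and may depend on $t$.

For a pair $(j,k)$ put $p_1=\tau-\lambda_j$ and $p_2=\tau-\lambda_k$. For nonempty words $I$ in the letters $1,2$, define $p_{iI}=\{p_i,p_I\}$, using the bracket in $(t,x;\tau,\xi)$. Let $\deg I\in\mathbb N_0^2$ count the two letters. For $\alpha\in(0,\infty)^2$ put $\alpha(I)=\alpha\cdot\deg I$.

**Definition.** $\gamma_{jk}$ is the largest $\gamma\in[0,\frac12]$ with the following property. For every $\alpha$ with $\alpha_1+\alpha_2<2\gamma$ there is $c>0$ such that
$$\sum_{\alpha(I)<1}|p_I|\ge c|\xi|\qquad(t\in[0,T],\ x\in\mathbb R^n,\ \tau\in\mathbb R,\ |\xi|\ge1/c).\tag{1}$$

Suppose the roots are homogeneous for $|\xi|\ge1$. A *crossing* is a point $\rho$ with $|\xi|>1$ and $p_1=p_2=0$. Its Newton polygon is the convex hull of the quadrants $\deg I+[0,\infty)^2$ with $p_I(\rho)\ne0$. Its *Newton distance* $d(\rho)\in[1,\infty]$ is the least $d$ for which $(d,d)$ lies in the polygon. If $x$ effectively ranges over a compact set, as for periodic roots, and crossings exist, then convex separation gives
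$$\gamma_{jk}=\min_\rho\frac1{2d(\rho)}.$$

We read bracket conditions uniformly, as in (1), since we work in global Sobolev spaces. Pointwise conditions are treated after Corollary 2.

* Hörmander's condition, that some $p_I$ with $|I|\le r$ is nonzero at each point, gives $\gamma_{jk}\ge1/(2r)$.
* (H2), or its time-dependent form, gives $\gamma_{jk}\ge1/(M+1)$. Indeed, if $\alpha_1\le\alpha_2$, use the brackets $H_{p_1}^Np_2$ and the inequality $M\alpha_1+\alpha_2\le\frac{M+1}2(\alpha_1+\alpha_2)$. The other case is symmetric.

Hörmander's condition is strictly weaker than (H2). Take $n=2$, $\lambda_1=0$ and $\lambda_2=\xi_1+\sin x_1\cos(x_1+t)\,\xi_2$. Then $p_{12}=\sin x_1\sin(x_1+t)\,\xi_2$. All the brackets $H_{p_1}^Np_2$ and $H_{p_2}^Np_1$ vanish at the crossings over $t=x_1=0$, yet $\gamma_{12}=1/4$.

### 1.3. The main theorem

Consider the more general system
$$D_tu=\big(\operatorname{diag}(\lambda_j(t,x,D_x))+Q\big)u+f,\qquad u(0)=u_0,\tag{2}$$
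where $Q=(q_{jk}(t,x,D_x))$. Write $Q=Q^\circ+Q'$, where $Q^\circ$ keeps the entries with $\lambda_j\equiv\lambda_k$. Let $U(t,r)$ be the propagator of $\operatorname{diag}(\lambda_j)+Q^\circ$. The Picard terms are
$$u^{(0)}=U(t,0)u_0+i\int_0^tU(t,r)f(r)\,dr,\qquad u^{(l+1)}=i\int_0^tU(t,r)Q'(r)u^{(l)}(r)\,dr.$$

**Theorem 1.** *Suppose there are $s_1,\dots,s_m\in\mathbb R$ and $\kappa>0$ such that:*

* *if $\lambda_j\equiv\lambda_k$, then $q_{jk}\in CS^{s_k-s_j}$;*
* *otherwise, $q_{jk}\in C^{1/2}S^{\mu_{jk}}+CS^{s_k-s_j-\kappa}$ with $\mu_{jk}<s_k-s_j-\kappa+\gamma_{jk}$.*

*Put $\mathbf H^s=\bigoplus_jH^{s+s_j}$. For all $s\in\mathbb R$, $u_0\in\mathbf H^s$ and $f\in L^1([0,T];\mathbf H^s)$, problem (2) has a unique solution $u\in C([0,T];\mathbf H^s)$. For every $l\ge0$,*
$$\|u^{(l)}\|_{C\mathbf H^{s+l\kappa}}+\Big\|u-\sum_{i<l}u^{(i)}\Big\|_{C\mathbf H^{s+l\kappa}}\le C_{s,l}\big(\|u_0\|_{\mathbf H^s}+\|f\|_{L^1\mathbf H^s}\big).$$

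After conjugation by $\operatorname{diag}(\langle D_x\rangle^{s_j})$, each block of $\operatorname{diag}(\lambda_j)+Q^\circ$ has a real scalar principal symbol. So $U$ is a matrix of Fourier integral operators. The $u^{(l)}$ are iterated time integrals of their compositions with $Q'$, that is, integrated Fourier integral operators as in [GJR].

**Corollary 2.** *Consider the system of [GJR], allowing $A$ to depend smoothly on $t$. Assume (H1). In place of (H2), assume only that $\gamma_{jk}\ge\gamma$ for all non-identical pairs, where $0<\gamma\le\frac12$.*

*(a) The representation theorem of [GJR] holds, with remainders of arbitrarily high smoothing order.*

*(b) If $B$ is $C^{1/2}$ in $t$, the $l$-th term and the $l$-th remainder gain $l\gamma-\varepsilon$ derivatives, for all $l\geq1$ and $\varepsilon>0$. Under (H2) they gain $l/(M+1)-\varepsilon$.*

*(c) If also no two roots are identical, (H1) can be weakened to*
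$$\operatorname{ord}b_{jk}<k-j+(j-k+1)\gamma\qquad(j>k).$$
*Well-posedness and the representation then hold with $s_j=(j-1)(1-\theta)$, for $\theta<\gamma$ close to $\gamma$.*

*Proof.* For (b), take $s_j=j-1$ and any $\kappa<\gamma$. For (c), take the stated weights and $\kappa$ small.

For (a), take $0<\kappa<\gamma/2$ and $s_1=0$. Put $s_{j+1}-s_j=1$ if $\lambda_j\equiv\lambda_{j+1}$, and $s_{j+1}-s_j=1-\kappa$ otherwise. The only terms needing the Hölder class are the $a_{j,j+1}$ with $\lambda_j\not\equiv\lambda_{j+1}$. They qualify because $1<1-2\kappa+\gamma$. Hence the $l$-th remainder gains $(l-m+1)\kappa$ derivatives in $\bigoplus H^{s+j-1}$. The Picard terms are bounded in that scale because $Q$ is. ∎

The proof of Theorem 1 uses (1) only for $x$ in the support of the Hölder part of $q_{jk}$. If the roots are homogeneous and a bracket condition holds only pointwise, one can therefore cut off $Q'$ outside a large ball. For compactly supported data this changes $u^{(l)}$ by a function smooth in $x$, since singularities travel at bounded speed. So the gains for $u^{(l)}$ also hold in the local spaces of [KR, RS].

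### 1.4. Optimality

The exponent is optimal for each homogeneous pair of roots. Let $G_j$ be the solution operator of $(D_t-\lambda_j)u=f$, $u(0)=0$.

**Theorem 3.** *Let $\lambda_1,\lambda_2$ be homogeneous for $|\xi|\ge1$. Let $\rho$ be a crossing with $0<t<T$, and put $d=d(\rho)\le\infty$.*

*(a) If $(G_1G_2)^k$ is bounded from $L^2([0,T];H^s)$ to $L^2([0,T];H^{s+N})$, then $N\le k/d$.*

*(b) If $\sigma>1/(2d)$, the $2\times2$ systems (2) with $q_{11}=q_{22}=0$ and $q_{12}=q_{21}=z\langle\xi\rangle^\sigma$, where $z\in\mathbb C$ and $|z|\le1$, are not uniformly well posed, even with loss of derivatives.*

Uniform well-posedness in (b) means two things. For $u_0=0$ and $f\in L^2H^\infty$ there is a unique solution $u_z\in CH^\infty$. For each $s'$ there are $s$ and $C$, independent of $z$, with $\|u_z\|_{L^2H^{s'}}\le C\|f\|_{L^2H^s}$.

In (a), Theorem 1 gives every $N<(2k-1)\gamma_{12}$. Letting $k\to\infty$ shows that the rate $1/(2d)$ per Picard step cannot be increased. If all brackets vanish at $\rho$, no power of $G_1G_2$ is smoothing. The pair $\xi$, $(1+\sin^Mx)\xi$ satisfies (H2) and has $d=(M+1)/2$, so the rate $1/(M+1)$ is optimal under (H2). We do not decide the endpoint cases.

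### 1.5. The key estimate

We use the semiclassical Weyl calculus $\operatorname{Op}=\operatorname{Op}_h$ and the class $S(1)$ of symbols bounded with all derivatives [Z, Ch. 4]. All objects may depend on $h\to0$. We write $a\lessapprox b$ if $a\le C_\varepsilon h^{-\varepsilon}b$ for every $\varepsilon>0$. A family $u$ is *concentrated* in an open set $\Omega$ if $\|\operatorname{Op}(a)u\|=O(h^\infty)$ whenever $a\in S(1)$ vanishes on $\Omega$.

**Theorem 4.** *Let $p_1,p_2$ be real functions on $\mathbb R^{2\ell}$ with $\nabla p_j\in S(1)$, and put $P_j=h^{-1}\operatorname{Op}(p_j)$. Let $0<\gamma\le\frac12$. Suppose that for each $\alpha\in(0,\infty)^2$ with $\alpha_1+\alpha_2<2\gamma$, and for small $h$,*
$$\sum_{\alpha(I)<1}|p_I|\ge c_\alpha>0\quad\text{on }\Omega.\tag{3}$$
*If $u$ is concentrated in $\Omega$ and $\|P_1^ku\|+\|P_2^kv\|=O_k(1)$ for all $k\ge0$, then*
$$|\langle u,v\rangle|\lessapprox h^\gamma.$$

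Two-parameter bracket conditions and their Newton polygons come from the work of Seeger [S], Phong–Stein [PS] and Tao–Wright [TW]. For Radon transforms, the equivalence of smoothing with a bracket condition is due to Christ–Nagel–Stein–Wainger [CNSW]. The regions we need can be too thin for ordinary pseudodifferential cutoffs. We therefore use spectral cutoffs of the iterated commutators themselves, one scale at a time.

## 2. Proof of Theorem 4

### 2.1. Reduction to bounded operators

A *cutoff* is a smooth real function $\phi$ with $\phi'\in C_c^\infty(\mathbb R)$. Choose a cutoff $\vartheta$ with $\vartheta(r)=r$ for $|r|\le1$ and $|\vartheta|\ge1$ elsewhere. Replace $p_j$ by $\vartheta(p_j)$.

Condition (3) survives, because the sum contains $|p_1|+|p_2|$ and the brackets are unchanged where $|p_1|,|p_2|<1$. The new operator has the form $AP_j+A'$ with $A,A'\in\operatorname{Op}S(1)$. Commutation with $P_j$ preserves $\operatorname{Op}S(1)$, so the bounds on $u$ and $v$ survive too.

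We may thus assume $p_j\in S(1)$. Define $P_{jI}=i[P_j,P_I]$. These are bounded self-adjoint operators, and $hP_I\in\operatorname{Op}(p_I)+h\operatorname{Op}S(1)$.

### 2.2. A calculus of commutators

A *combination* is a finite linear combination with coefficients bounded in $h$. Let $\mathcal G$ be a set of self-adjoint operators whose norms grow at most polynomially in $1/h$. A *monomial* is a finite, possibly empty, product of elements of $\mathcal G$. We use three notions.

* A vector $w$ is *$\mathcal G$-bounded* if $\|Ww\|=O(1)$ for each monomial $W$.
* We write $A=O_{\mathcal G}(\varrho)$ if for each monomial $W$ there are finitely many monomials $W'$ and a constant $C$ with $\|WAw\|\le C\varrho\sum\|W'w\|$ for all $w$ and $h$. Such bounds multiply under composition.
* A bounded self-adjoint $Z$ is *adapted* to $\mathcal G$ if, for each $G\in\mathcal G$, the commutator $[G,Z]$ is a combination of elements of $\mathcal G$, and there are $c,C>0$ with $\|\operatorname{ad}_Z^kG\|=O_k(h^{ck-C})$ for all $k\ge0$.

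**Lemma 5.** *Let $Z$ be adapted to $\mathcal G$, let $\phi$ be a cutoff, and let $A$ be a bounded operator.*

*(a) If $[A,Z]=O_{\mathcal G}(\varrho)$, then $[A,\phi(Z)]=O_{\mathcal G}(\varrho)$.*

*(b) If $[[A,Z],Z]=O_{\mathcal G}(\varrho)$, then $[A,\phi(Z)]=\phi'(Z)[A,Z]+O_{\mathcal G}(\varrho)$.*

*(c) $\phi(Z)=O_{\mathcal G}(1)$.*

*(d) If $\phi$ has compact support and $w$ is $\mathcal G$-bounded, then $\phi(Z)w$ is $(\mathcal G\cup\{Z\})$-bounded.*

*Proof.* Taylor's formula gives
$$e^{-isZ}Ge^{isZ}=\sum_{k<N}\frac{(-is)^k}{k!}\operatorname{ad}_Z^kG+O\big(|s|^N\|\operatorname{ad}_Z^NG\|\big).\tag{4}$$
Insert this in each factor of $e^{-isZ}We^{isZ}$. For large $N$, every term containing a remainder has norm $O(\langle s\rangle^C)$. The other terms are combinations of monomials, multiplied by powers of $s$. Hence $e^{isZ}=O_{\mathcal G}(1)$, with constants polynomial in $s$.

Duhamel's formula reads $[A,e^{isZ}]=is\int_0^1e^{i(1-r)sZ}[A,Z]e^{irsZ}dr$. Fourier inversion then gives
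$$[A,\phi(Z)]=\frac1{2\pi}\int\widehat{\phi'}(s)\int_0^1e^{i(1-r)sZ}[A,Z]e^{irsZ}\,dr\,ds.\tag{5}$$
This proves (a). For (b), move $[A,Z]$ to the right in (5) by Duhamel's formula. For (c), commute $\phi(Z)$ to the left through $W$, using (a). For (d), each monomial in $\mathcal G\cup\{Z\}$ is a combination of terms $WZ^k$, and (c) applies to $z^k\phi(z)$. ∎

**Lemma 6.** *Let $w$ be $\mathcal G$-bounded and let $\|w\|\lessapprox\varrho$, where $\varrho$ is a power of $h$. Then $\|Ww\|\lessapprox\varrho$ for every monomial $W$.*

*Proof.* The spectral theorem gives $\|Ww\|^2\le\langle(W^*W)^kw,w\rangle^{1/k}\|w\|^{2-2/k}$ for every $k$. ∎

### 2.3. States

Fix $0<\varepsilon<1/10$ and integers $R\ge1/\varepsilon$ and $S\ge3R/\varepsilon$. Put
$$\eta=\frac{\varepsilon}{3(R+S)},\qquad\Lambda=h^{-\eta},\qquad L=\Lambda^R,\qquad\text{so that}\quad L\Lambda^S=h^{-\varepsilon/3}.$$

A *state* is a triple $(\delta_1,\delta_2,K)$ of fixed powers of $h$ with $\delta_j\le h^\varepsilon$ and $K\ge1$. It is *active* if $K\ge h^{-\varepsilon}$ and $\delta_1\delta_2\ge h$. For $I=i_1\cdots i_r$ write $\delta^I=\delta_{i_1}\cdots\delta_{i_r}$, and define
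$$Y_I=\delta^IP_I/K,\qquad X_j=\delta_jP_j/L,\qquad\mathcal Y=\{Y_I\}_I,\qquad\mathcal G_j=\mathcal Y\cup\{X_j\}.$$
The definitions and the Jacobi identity give
$$\|Y_I\|\le C_Ih^{\varepsilon|I|-1},\qquad i[X_j,Y_I]=L^{-1}Y_{jI},\qquad i[Y_I,Y_J]=K^{-1}\sum_{I'}c_{I'}Y_{I'}.\tag{6}$$
Here the $c_{I'}$ are integers depending only on the words, and $\deg I'=\deg I+\deg J$.

In an active state $L\le K^{1/3}$, and (6) has two consequences. In both, $\mu$ and $\mu'$ are powers of $h$.

**(F1)** If $\mu\ge1/L$, then $Y_I/\mu$ is adapted to $\mathcal G_j$. It remains so if operators $Y_J/\mu'$ with $\mu'\ge1/L$ are adjoined to $\mathcal G_j$.

**(F2)** If $\mu,\mu'\ge K^{-1/3}$, then $Z=Y_I/\mu$ and $Z'=Y_J/\mu'$ are adapted to $\mathcal Y$ and are $O_{\mathcal Y}(K^{1/3})$. By Lemma 5(a), for cutoffs $\phi$ and $\tilde\phi$,
$$[Z,Z'],\quad[Z,\phi(Z')],\quad[\tilde\phi(Z),\phi(Z')]\quad\text{are all }O_{\mathcal Y}(K^{-1/3}).$$

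In both cases the first commutator with a generator is a combination of the $Y$'s. Each further commutator gains a factor $1/(K\mu)\le h^{2\varepsilon/3}$, which gives adaptedness.

Fix cutoffs $\chi,\psi$ with $\chi^2+\psi^2=1$, where $\chi$ is even, equals $1$ on $[-1,1]$, and vanishes outside $(-2,2)$.

### 2.4. A sublevel estimate

A trajectory of $p_j$ spends little time where $p_I$ is small and its derivative $p_{jI}$ is large. The next lemma is an operator version of this fact. Its proof is a positive commutator argument modelled on the Budan–Fourier count of sign changes.

**Lemma 7.** *In an active state, let $w$ be $\mathcal G_j$-bounded with $\|w\|\lessapprox\varrho$. Let $\varrho,\mu,\mu'$ be powers of $h$ with $\mu\ge K^{-1/3}$. Then*
$$\|\psi(Y_{jI}/\mu')\,\chi(Y_I/\mu)w\|^2\lessapprox L\frac{\mu}{\mu'}\varrho^2.$$

*Proof.* Put $Z_k=Y_{j\cdots jI}/(\mu L^k)$, with $k$ copies of $j$ in front of $I$. Then $i[X_j,Z_k]=Z_{k+1}$. Fix $N\ge1$ with $\mu L^N\ge1$, so that $Z_{N+1}=O_{\mathcal Y}(1)$.

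Let $g(z)=c\int_0^z\chi^2$, where $c>0$ is chosen so that $g(z)=\pm1$ for $\pm z\ge2$. Put
$$g_k=g(Z_k),\qquad\chi_k=\chi(Z_k),\qquad F=\sum_{k=0}^{N-1}2^kg_kg_{k+1}.$$
By Lemma 5(b) and (F2), $i[X_j,g_k]=c\chi_k^2Z_{k+1}+O_{\mathcal Y}(1)$.

Consider a product of cutoffs of the $Z$'s and one factor $Z_k$. By (F2), its factors can be reordered with error $O_{\mathcal Y}(1)$. Absorbing the term that contains $Z_{N+1}$ into the error, we obtain
$$i[X_j,F]=c\chi_0Z_1g_1\chi_0+c\sum_{k=1}^{N-1}2^k\chi_k^2Z_{k+1}\big(g_{k+1}+\tfrac12g_{k-1}\big)+O_{\mathcal Y}(1).\tag{7}$$

The functions $(\frac12\pm\frac14g)^{1/2}$ are cutoffs. Put $A_{k,\pm}=\chi_k(\frac12\pm\frac14g_{k-1})^{1/2}$. Another reordering gives
$$\chi_k^2Z_{k+1}\big(g_{k+1}+\tfrac12g_{k-1}\big)=\sum_\pm A_{k,\pm}^*\,Z_{k+1}(g_{k+1}\pm1)\,A_{k,\pm}+O_{\mathcal Y}(1).$$
Now $z(g(z)\pm1)\ge-2$ and $zg(z)\ge|z|-2$ for all real $z$. Pair (7) with $w$, take real parts, and use Lemma 6. Since $\|F\|=O(1)$, this gives
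$$\langle|Z_1|\chi_0w,\chi_0w\rangle\le C\|w\|\Big(\|X_jw\|+\sum\|W'w\|\Big)\lessapprox\varrho^2.$$
Finally, $\psi(Y_{jI}/\mu')^2\le|Y_{jI}|/\mu'=L(\mu/\mu')|Z_1|$. ∎

### 2.5. The decomposition

We build a tree. Each node carries a state and a pair of vectors. The root carries the state $(h^\varepsilon,h^\varepsilon,h^{-1})$ and the pair $(u,v)$.

List the words of length at most $R$ as $I_1,\dots,I_\nu$, in order of nondecreasing length, with $I_1=1$ and $I_2=2$. Put $\mu_r=\Lambda^{r-1}/L$, so that $1/L\le\mu_r\le1/\Lambda$ for $1\le r\le R$. At an active node with vectors $(u',v')$, define
$$Z_i=Y_{I_i}/\mu_{|I_i|},\qquad A_i=\psi(Z_i)\chi(Z_{i-1})\cdots\chi(Z_1),\qquad A_0=\chi(Z_\nu)\cdots\chi(Z_1).$$
Telescoping gives $\sum_{i=0}^\nu A_i^*A_i=1$. Hence
$$\langle u',v'\rangle=\sum_{i=0}^\nu\langle A_iu',A_iv'\rangle.$$
The pairs $(A_iu',A_iv')$ are treated as follows.

* For $i=0$, form a child in which $K$ is replaced by $K/\Lambda$.
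* For $i\ge3$, write $I_i=jI$ and form a child in which $\delta_j$ is replaced by $\delta_j/\Lambda$.
* For $i=1,2$, discard the pair.

Inactive nodes are leaves. Each step divides $K\delta_1\delta_2$ by $\Lambda$, so the depth is at most $2/\eta$. The tree is finite and does not depend on $h$.

**Step 1. At every node, $u'$ is $\mathcal G_1$-bounded and $v'$ is $\mathcal G_2$-bounded.**

At the root each $Y_I$ has norm $O(1)$. Move all factors $X_j$ to the right by (6), and use the hypotheses on $u$ and $v$.

By (F1) and Lemma 5(c), each $A_i$ preserves $\mathcal G_j$-boundedness for the parent state. For $i\ge3$ the new generators are bounded scalar multiples of the old ones, so the claim follows.

For $i=0$, repeated use of Lemma 5(d) lets us adjoin $Z_1,\dots,Z_\nu$ to $\mathcal G_j$. For $|I|\le R$, the new generator $\Lambda Y_I$ is a bounded multiple of some $Z_i$. The new generators with $|I|>R$ have norm $O(1)$. By (6), their commutators with any new generator are combinations of new generators with $|I|>R$. They can therefore be moved to the left of any monomial. This proves the claim.

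**Step 2. Discarded pairs contribute $O(h^\infty)$.**

For $j=1,2$ we have $Z_j=(L^2/K)X_j$, and $L^2/K\le h^{\varepsilon/3}$. If $w$ is $\mathcal G_j$-bounded, then for every $k$,
$$\|\psi(Z_j)w\|\le\|Z_j^kw\|=O(h^{k\varepsilon/3}).$$
Apply this to $w=u'$ when $j=1$, and to $w=\chi(Z_1)v'$ when $j=2$.

**Step 3. At every node, $u'$ is concentrated in $\Omega$.**

Let $a\in S(1)$ vanish on $\Omega$. Modulo $O(h^\infty)$, every iterated commutator of $\operatorname{Op}(a)$ with $P_I$ is again the quantisation of such a symbol. Each $Z=Z_i$ is some $P_I$ times a scalar of size at most $L/K\le h^{\varepsilon/2}$.

If $w$ is bounded and concentrated in $\Omega$, then (4) gives
$$\|[\operatorname{Op}(a),Z]e^{isZ}w\|\le C_N\langle s\rangle^Nh^{\varepsilon N/2}\quad\text{for every }N.$$
By (5), $\operatorname{Op}(a)\phi(Z)w=O(h^\infty)$. So each cutoff preserves concentration.

**Step 4. At every leaf, $\|u'\|^2\lessapprox h^{-2\varepsilon}\delta_1$ and $\|v'\|^2\lessapprox h^{-2\varepsilon}\delta_2$.**

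We treat the first vector; the second is symmetric. Consider a block of at most $S$ consecutive steps. Suppose it starts at an active state $(\delta_1,\delta_2,K)$ with first vector $w$, where $\|w\|\lessapprox\varrho$. Suppose it ends with first vector $w''$ and first scale $\delta_1''$. We claim that
$$\|w''\|^2\lessapprox L(\delta_1''/\delta_1)\varrho^2.\tag{8}$$
All the factors applied are contractions, so this is clear if $\delta_1''=\delta_1$.

Otherwise, express every cutoff in the block through the $Y_I$ of the starting state. A cutoff made at an intermediate state $(\tilde\delta_1,\tilde\delta_2,\tilde K)$ has the form $\phi(Y_I/\mu)$, where
$$\mu=\mu_{|I|}\frac{\tilde K}{K}\frac{\delta^I}{\tilde\delta^I}\ge\frac1{L\Lambda^S}\ge K^{-1/3}.$$
So (F2) applies to all these cutoffs.

Take the last step in the block that lowers the first scale. It contains a factor $\psi(Y_{1I}/\mu')$. Since shorter words come first, it also contains a factor $\chi(Y_I/\mu)$. The formula above gives
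$$\mu/\mu'=\tilde\delta_1/(\Lambda\delta_1)=\delta_1''/\delta_1.$$
Move these two factors to the far right of the product. By (F2) and Lemma 6, the error in $w''$ has norm $\lessapprox K^{-1/3}\varrho$. This is acceptable, because $K^{-2/3}\le\Lambda^{-S}\le\delta_1''/\delta_1$. Lemma 7 now gives (8).

A path from the root to a leaf splits into at most $2/(\eta S)+1$ blocks. The factors $L$ in (8) therefore multiply to at most $h^{-2R/S-\eta R}\le h^{-\varepsilon}$. The scale ratios multiply to $\delta_1/h^\varepsilon$, where $\delta_1$ is the scale at the leaf. This proves Step 4.

**Step 5. Conclusion.**

By Step 4, a leaf with $\delta_1\delta_2\le h^{2\gamma(1-2\varepsilon)}$ contributes $\lessapprox h^{\gamma-3\varepsilon}$.

At any other leaf $\delta_1\delta_2\ge h$, so inactivity forces $K<h^{-\varepsilon}$. Write $\delta_j=h^{(1-2\varepsilon)\alpha_j}$. Then $\alpha_j>0$ and $\alpha_1+\alpha_2<2\gamma$. For $\alpha(I)<1$ we have
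$$hP_I=(hK/\delta^I)Y_I,\qquad hK/\delta^I\le h^\varepsilon.$$
By (3), $e=\sum_{\alpha(I)<1}p_I^2\ge c>0$ on $\Omega$. The symbol $a=\chi(2e/c)$ vanishes on $\Omega$, and $e+a^2$ has a positive lower bound everywhere. Gårding's inequality and Step 3 give
$$\|u'\|\le C\sum_{\alpha(I)<1}\|hP_Iu'\|+O(h^\infty)\le Ch^\varepsilon\sum_{\alpha(I)<1}\|Y_Iu'\|+O(h^\infty).$$
By Lemma 6, a bound $\|u'\|\lessapprox\varrho$ improves to $\|u'\|\lessapprox h^\varepsilon\varrho$. Iterating, $u'=O(h^\infty)$.

Summing over the finite tree gives $|\langle u,v\rangle|\lessapprox h^{\gamma-3\varepsilon}$. Since $\varepsilon$ is arbitrary, Theorem 4 follows. ∎

## 3. Proof of Theorem 1

Extend the roots smoothly to $t\in\mathbb R$, with compact support in $t$. Let $E_j(t)$ be the scalar propagator of $D_t-\lambda_j(t,x,D_x)$, with $E_j(0)=1$. It and its inverse are uniformly bounded on every $H^s$. We work in the interaction picture with the spaces $X^{b,s}=H^b(\mathbb R;H^s)$, following Bourgain's method [B].

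**Proposition 8.** *Let $\Sigma\subset\mathbb R^n$ and $\gamma'<\gamma\le\frac12$. Suppose (1) holds for $x\in\Sigma$ whenever $\alpha_1+\alpha_2<2\gamma$. Then there are $b\in(0,\frac12)$ and $\beta\in C_b^\infty(\mathbb R^{1+n})$, equal to $1$ on $[0,T]\times\Sigma$, such that*
$$E_j^{-1}\beta E_k:X^{b,s}\to X^{-b,s+\gamma'}\quad\text{is bounded for all }s.$$

*Proof.* The case $\gamma'\le0$ is trivial. Otherwise fix $\gamma''\in(\gamma',\gamma)$ and $0<2\varepsilon<\gamma''-\gamma'$.

There is a finite set of weights, each with sum less than $2\gamma$, such that every $\alpha$ with $\alpha_1+\alpha_2<2\gamma''$ is coordinatewise below one of them. Hence (1) holds for all these $\alpha$ on one uniform open neighbourhood $\mathcal O$ of $[0,T]\times\Sigma$. Choose $\beta$ supported in a smaller uniform neighbourhood.

Let $\Delta_h=\varphi(hD_x)$, with $h$ dyadic, be Littlewood–Paley projections, where $\operatorname{supp}\varphi\subset\{\frac12<|\xi|<2\}$. Low frequencies are harmless, so it suffices to sum the operators $V_h(t)=E_j^{-1}\Delta_h\beta E_k$ over small $h$. Put $s'=s+\gamma'$. We claim that the Fourier transform in $t$ satisfies
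$$\|\widehat V_h(\theta)\|_{H^s\to H^{s'}}\lessapprox h^{\gamma''-\gamma'}\qquad(|\theta|\le h^{\varepsilon-1}).\tag{9}$$

Take unit vectors $f\in H^s$ and $g\in H^{-s'}$, and $\theta$ in this range, all allowed to depend on $h$. Then $\langle\widehat V_h(\theta)f,g\rangle=h^{-\gamma'}\langle u,v\rangle$ in $L^2(\mathbb R^{1+n})$, where
$$u=h^{-s}e^{-it\theta}\Delta_h\beta E_kf,\qquad v=h^{s'}\tilde\beta(t)\tilde\Delta_h(E_j^{-1})^*g.$$
Here $\tilde\beta\in C_c^\infty$ and $\tilde\Delta_h$ are slightly larger cutoffs. Choose a real $\zeta\in C_c^\infty(\mathbb R^n\setminus0)$ equal to $1$ near both frequency supports. We apply Theorem 4 with exponent $\gamma''$ to
$$\tilde p_1=\tau+h\theta-\zeta(\xi)\,h\lambda_k(t,x,\xi/h),\qquad\tilde p_2=\tau-\zeta(\xi)\,h\lambda_j(t,x,\xi/h),$$
and $\Omega=\{(t,x)\in\mathcal O,\ \frac12<|\xi|<2\}$. Condition (3) follows from (1) by scaling, since $h\theta\to0$. The family $u$ is concentrated in $\Omega$.

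It remains to check the bounds on powers. We have $u=e^{-it\theta}A(t)E_k(t)f$, where $A$ has the following properties. It has a fixed compact support in $t$. It is bounded in $\Psi^s$ with all $t$-derivatives, uniformly in $h$. Its symbol is supported in $\{h\xi\in\operatorname{supp}\varphi\}$, modulo a bounded family in $S^{-\infty}$.

Applying $h^{-1}\operatorname{Op}(\tilde p_1)$ replaces $A$ by
$$D_tA+[A,\lambda_k(t,x,D_x)]+\big(\lambda_k(t,x,D_x)-(\zeta(h\xi)\lambda_k)^w\big)A,$$
which has the same properties. So all powers are bounded on $u$. The same argument applies to $v$, because $(E_j^{-1})^*$ is the propagator of $D_t-\lambda_j(t,x,D_x)^*$. This proves (9).

Now put $b=\frac12-\varepsilon$, and take unit vectors $y\in X^{b,s}$ and $z\in X^{b,-s'}$. Split $y=y_1+y_2$, where $y_1$ carries the time frequencies $|\theta|\le\frac12h^{\varepsilon-1}$. Then
$$\|\hat y_1\|_{L^1H^s}\le Ch^{-\varepsilon},\qquad\|y_2\|_{L^2H^s}\le Ch^{1/2-2\varepsilon}.$$
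Split $z$ in the same way. Use (9) for the pair $(y_1,z_1)$. For the other pairs use $\|V_h(t)\|_{H^s\to H^{s'}}\le Ch^{-\gamma'}$. Since $\gamma''\le\frac12$,
$$\Big|\int\langle V_hy,z\rangle\,dt\Big|\lessapprox h^{\gamma''-\gamma'-2\varepsilon}.$$
This is summable over dyadic $h$. ∎

*Proof of Theorem 1.* Put $E=\operatorname{diag}(E_j)$ and $\mathbf X^{b,s}=H^b(\mathbb R;\mathbf H^s)$. We consider only elements supported in $[0,T]$. Let $V^\circ=E^{-1}Q^\circ E$ and $V'=E^{-1}Q'E$. We claim that for some $b\in(0,\frac12)$ and all $s$,
$$V^\circ:\mathbf X^{b,s}\to\mathbf X^{-b,s},\qquad V':\mathbf X^{b,s}\to\mathbf X^{-b,s+\kappa}.\tag{10}$$
For $Q^\circ$ and the continuous parts of $Q'$, this already holds with $b=0$.

Let $q\in C^{1/2}S^\mu$ be the Hölder part of $q_{jk}$, and let $\Sigma$ be its $x$-support. On $[0,T]$,
$$E_j^{-1}qE_k=(E_j^{-1}\beta E_k)(E_k^{-1}qE_k).$$
The second factor is $\frac12$-Hölder with values in $\mathcal L(H^s,H^{s-\mu})$. Indeed, for fixed $t_0$, the derivative of $E_k^{-1}q(t_0)E_k$ is $iE_k^{-1}[q(t_0),\lambda_k]E_k$, and this commutator has order $\mu$. By the difference-quotient norm of $H^b$, the second factor maps $X^{b,s}$ to $X^{b,s-\mu}$ for $0<b<\frac12$. Proposition 8, with $\gamma'$ close to $\gamma_{jk}$, now gives (10).

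For $\omega\ge1$ put $\mathcal J=\mathbf 1_{[0,T]}(D_t-i\omega)^{-1}$, that is,
$$\mathcal Jg(t)=i\,\mathbf 1_{[0,T]}(t)\int_{-\infty}^te^{-\omega(t-r)}g(r)\,dr.$$
Multiplication by $\mathbf 1_{[0,T]}$ is bounded on $H^b$, since $0<b<\frac12$. Hence $\mathcal J:\mathbf X^{-b,s}\to\mathbf X^{b,s}$ has norm $O(\omega^{2b-1})$. Since $1-b>\frac12$, it is also bounded from $\mathbf X^{-b,s}$ to $C([0,T];\mathbf H^s)$.

In terms of $y=\mathbf 1_{[0,T]}e^{-\omega t}E^{-1}u$, problem (2) reads
$$y=y_0+\mathcal J(V^\circ+V')y,\qquad y_0=\mathbf 1_{[0,T]}e^{-\omega t}\Big(u_0+i\int_0^tE^{-1}f\,dr\Big).$$
A function in $W^{1,1}([0,T];\mathbf H^s)$, extended by zero, lies in $\mathbf X^{b,s}$, because it is a superposition of the functions $\mathbf 1_{[r,T]}$. In particular $y_0\in\mathbf X^{b,s}$.

For large $\omega$, a Neumann series solves the equation in $\mathbf X^{b,s}$. The equation then shows that $y$ is continuous on $[0,T]$ with values in $\mathbf H^s$. The difference of two solutions has $y\in C^1([0,T];\mathbf H^{s'})$ for some $s'$. It vanishes by the same contraction argument in $\mathbf X^{b,s'}$.

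Finally fix $l$, and take $\omega$ large enough for the indices $s,s+\kappa,\dots,s+l\kappa$. Put
$$\mathcal T=(1-\mathcal JV^\circ)^{-1}\mathcal JV',\qquad y^{(0)}=(1-\mathcal JV^\circ)^{-1}y_0.$$
Then $y=y^{(0)}+\mathcal Ty$. So $u^{(l)}$ corresponds to $\mathcal T^ly^{(0)}$, and $u-\sum_{i<l}u^{(i)}$ corresponds to $\mathcal T^ly$. By (10), each application of $\mathcal T$ gains $\kappa$ derivatives. The identity $\mathcal T=\mathcal J(V^\circ\mathcal T+V')$ gives the corresponding bounds in the spaces of continuous functions. ∎

## 4. Proof of Theorem 3

We need weighted symplectic coordinates, in the spirit of the localisations used for subelliptic operators [H2, Ch. 27].

**Lemma 9.** *Let $f_1,\dots,f_r$ be real smooth germs at $0\in\mathbb R^{2\ell}$, with weights $\alpha_i>0$. Suppose every iterated bracket of total weight less than $1$, including those of length one, vanishes at $0$. Then there are symplectic coordinates $(y,\eta)$ centred at $0$ and numbers $\varpi_k\in(0,\frac12]$ with the following property. If $y_k$ has degree $\varpi_k$ and $\eta_k$ has degree $1-\varpi_k$, then every Taylor monomial of $f_i$ has degree at least $1-\alpha_i$.*

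*Proof.* We use induction on $\ell$; the case $\ell=0$ is trivial. If $df_i(0)=0$ whenever $\alpha_i<\frac12$, take all $\varpi_k=\frac12$.

Otherwise let $\varpi<\frac12$ be the least weight of an $f_i$ with $df_i(0)\ne0$. By Darboux's theorem we may assume that this function is $\eta_1$. Adjoin $y_1$ to the family, with weight $1-\varpi$.

The hypothesis persists. A bracket of weight less than $1$ that involves $y_1$ contains it exactly once, and its other entries have weights less than $\varpi$. By the Jacobi identity it is a linear combination of terms $H_{f_{i_1}}\cdots H_{f_{i_k}}y_1$. These vector fields vanish at $0$, and so does $y_1$.

Give a bracket of weight $\alpha$ the degree $1-\alpha$, and add degrees in products. Let $\mathcal A^\sigma$ be the closed span, in the ring of formal power series, of products of brackets of total degree at least $\sigma$. By the Leibniz rule,
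$$\mathcal A^\sigma\mathcal A^{\sigma'}\subset\mathcal A^{\sigma+\sigma'},\qquad\{\mathcal A^\sigma,\mathcal A^{\sigma'}\}\subset\mathcal A^{\sigma+\sigma'-1}.$$
For $\sigma>0$, elements of $\mathcal A^\sigma$ vanish at $0$, because each product has a factor of weight less than $1$.

The operators $\partial_{y_1}=\{\eta_1,\cdot\}$ and $\partial_{\eta_1}=-\{y_1,\cdot\}$ lower degree by $\varpi$ and $1-\varpi$. These are the degrees of $y_1$ and $\eta_1$. So the restriction map
$$f|_{y_1=\eta_1=0}=\sum_{a,b}\frac{(-y_1)^a(-\eta_1)^b}{a!\,b!}\,\partial_{y_1}^a\partial_{\eta_1}^bf$$
preserves $\mathcal A^\sigma$. Therefore
$$f_{iab}:=\partial_{y_1}^a\partial_{\eta_1}^bf_i\big|_{y_1=\eta_1=0}\in\mathcal A^{1-\alpha_{iab}},\qquad\alpha_{iab}=\alpha_i+a\varpi+b(1-\varpi).$$
The finitely many $f_{iab}$ with $\alpha_{iab}<1$ thus satisfy the hypothesis on $\mathbb R^{2\ell-2}$, with weights $\alpha_{iab}$. Apply the induction hypothesis to them, and set $\varpi_1=\varpi$. ∎

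*Proof of Theorem 3.* Take a supporting line of the Newton polygon at $(d,d)$ and increase its coefficients slightly. This gives $\alpha\in(0,\infty)^2$, with $\alpha_1+\alpha_2$ arbitrarily close to $1/d$, such that $p_I(\rho)=0$ whenever $\alpha(I)<1$. If $d=\infty$, every $\alpha$ has this property.

Apply Lemma 9 to $p_1,p_2$ at $\rho$. Let $w_0$ be the $L^2$-normalised Gaussian of width $h^{\varpi_k}$ in $y_k$. It is microlocalised at the origin.

The unitary dilation that turns $w_0$ into the standard Gaussian turns $\operatorname{Op}_h(a)$ into $\operatorname{Op}_1(a_h)$, where $a_h(y,\eta)=a\big((h^{\varpi_k}y_k)_k,(h^{1-\varpi_k}\eta_k)_k\big)$. Suppose $a\in S(1)$ has Taylor degree at least $e$. By Taylor's formula, $h^{-e}a_h$ and its derivatives are $O(\langle(y,\eta)\rangle^C)$, uniformly in $h$. So $h^{-e}\operatorname{Op}_1(a_h)$ is uniformly continuous on Schwartz space.

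Quantise the change of coordinates by a microlocally unitary Fourier integral operator, and use Egorov's theorem [Z, Ch. 11]. After a spatial cutoff, $w_0$ gives a family $w\in C_c^\infty((0,T)\times\mathbb R^n)$ microlocalised at $\rho$, with $\|w\|_{L^2H^{s'}}\asymp h^{-s'}$.

Near $\rho$, the operator $h(D_t-\lambda_j)$ has symbol in $p_j+hS(1)$, and $h^{-\sigma}\langle D_x\rangle^{-\sigma}$ has symbol in $S(1)$. By the preceding scaling, in a product applied to $w$ each factor $D_t-\lambda_j$ costs $h^{-\alpha_j}$, and each factor $\langle D_x\rangle^{-\sigma}$ contributes $h^\sigma$. Thus
$$f=\big(\langle D_x\rangle^{-\sigma}(D_t-\lambda_2)\langle D_x\rangle^{-\sigma}(D_t-\lambda_1)\big)^kw$$
satisfies $\|f\|_{L^2H^s}\le Ch^{-s+2k\sigma-k(\alpha_1+\alpha_2)}$.

Put $\Gamma=G_1\langle D_x\rangle^\sigma G_2\langle D_x\rangle^\sigma$. Since $w$ vanishes near $t=0$, we have $\Gamma^kf=w$. Consequently
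$$\Gamma^k:L^2H^s\to L^2H^{s'}\text{ bounded}\quad\Longrightarrow\quad s'-s\le k(1/d-2\sigma).\tag{11}$$
Taking $\sigma=0$ proves (a).

For (b), suppose the family is uniformly well posed, with solution operators $\mathcal S_z$. Write $Q=zQ_1$. The identity $\mathcal S_z-\mathcal S_{z'}=(z-z')\mathcal S_zQ_1\mathcal S_{z'}$ shows that $z\mapsto\mathcal S_zf$ is holomorphic in the unit disc. Its Taylor coefficients are $(\mathcal S_0Q_1)^l\mathcal S_0f$.

By Cauchy's inequalities, all these operators are bounded from one fixed space $L^2H^s$ to $L^2H^0$. For $l=2k-1$ the $(1,2)$ entry is $\Gamma^k\langle D_x\rangle^{-\sigma}$. This contradicts (11) for large $k$, since $2\sigma>1/d$. ∎

## 5. Oscillatory integral operators of corank one

Let
$$T_hf(x)=\int_{\mathbb R^n}e^{i\Phi(x,y)/h}a(x,y)f(y)\,dy,$$
where $\Phi$ is real and smooth and $a\in C_c^\infty(\mathbb R^{2n})$. Suppose $\Phi_{xy}$ has corank at most one. After localising, we may write $x=(x',x_n)$ and $y=(y',y_n)$ with $\det\Phi_{x'y'}\ne0$.

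The kernel fields of the two projections of the canonical relation are as follows. The field $V_1$ annihilates $y$ and $\Phi_{y'}$, and $V_1x_n=1$. The field $V_2$ annihilates $x$ and $\Phi_{x'}$, and $V_2y_n=1$. At each point, form the Newton polygon of the pairs $(j+1,k+1)$ for which some product of $j$ copies of $V_1$ and $k$ copies of $V_2$, applied to $\det\Phi_{xy}$, is nonzero there.

**Corollary 10.** *If the Newton distance is at most $d<\infty$ on $\operatorname{supp}a$, then*
$$\|T_h\|_{L^2\to L^2}\le C_\varepsilon\,h^{\frac{n-1}2+\frac1{2d}-\varepsilon}\qquad\text{for every }\varepsilon>0.$$

For $n=1$ this is known [S, PS]. In higher dimensions, sharp bounds were known for one-sided folds and other singularities of low type; see [GS]. If the two projections have types at most $l$ and $r$, then $d\le1+lr/(l+r)$. The loss relative to $h^{n/2}$ is then $\frac12(1+\frac1l+\frac1r)^{-1}+\varepsilon$. Up to the $\varepsilon$, this is the loss predicted by Comech [C, §1].

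*Proof.* Fix $0<\gamma<1/(2d)$. By a partition of unity, assume that $a$ is supported close to one point. For unit vectors $f,g$ put
$$u(x,y_n)=h^{-\frac{n-1}2}\int e^{i\Phi/h}a\,f\,dy',\qquad v(x,y_n)=\beta(y_n)g(x),$$
where $\beta\in C_c^\infty$ equals $1$ on the $y_n$-support of $a$. Then $\langle T_hf,g\rangle=h^{(n-1)/2}\langle u,v\rangle$.

Use $(x,y_n,\xi')$, with $\xi'=\Phi_{x'}$, as local coordinates. Define $e(x,y_n,\xi')=\Phi_{x_n}$, and extend it to a real compactly supported function. Put $p_1=\xi_n-e$ and $p_2=\eta_n$.

Clearly $P_2^kv=O(1)$. By the standard expansion of a pseudodifferential operator acting on $e^{i\Phi/h}a$, each $P_1^ku$ has the same form as $u$, with an amplitude bounded in $C_c^\infty$, modulo $O(h^\infty)$. Hörmander's nondegenerate estimate [H1] in the variables $(x',y')$ gives $P_1^ku=O(1)$. The same expansion shows that $u$ is concentrated where $(x,y_n,\xi')$ is near the image of $\operatorname{supp}a$.

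Differentiate the identity $e(x,y_n,\Phi_{x'})=\Phi_{x_n}$. This shows that $H_{p_j}$ acts as $V_j$ on functions of $(x,y_n,\xi')$, and that
$$p_{12}=\partial_{y_n}e=\det\Phi_{xy}/\det\Phi_{x'y'}.$$
By the Leibniz rule, the nonvanishing denominator does not change the Newton polygon. So (3) holds at the chosen point whenever $\alpha_1+\alpha_2<1/d$. As in Proposition 8, it then holds with exponent $\gamma$ on one neighbourhood of that point. Theorem 4 completes the proof. ∎
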